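\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathrm{Re}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\title[Fully non-linear equations on hyperhermitian manifolds]{Fully non-linear elliptic equations on compact hyperhermitian manifolds: estimates and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

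\begin{abstract}
We extend the $C^{2,\alpha}$ estimate of Gentili and Vezzoni for fully non-linear elliptic equations from hyperk\"ahler manifolds to a class which contains all compact strong HKT, locally conformally hyperk\"ahler and homogeneous hyperhermitian manifolds, and all nilmanifolds with an invariant hyperhermitian structure. We then show that the estimate is false in general: in every quaternionic dimension $n\geq2$ there is a compact HKT manifold on which the quaternionic Monge-Amp\`ere equation, with a suitable smooth datum, has no smooth solution. This disproves the Alesker-Verbitsky conjecture in the form which makes no assumption on the canonical bundle. On diagonal Hopf manifolds the two results give a sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M^{4n},I,J,K,g)$ be a compact connected hyperhermitian manifold and let $\Omega$ be the associated $(2,0)$-form. The metric is called HKT if $\partial\Omega=0$. Alesker and Verbitsky \cite{AV10} introduced on HKT manifolds the \emph{quaternionic Monge-Amp\`ere equation}
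\begin{equation}\label{QMA}
(\Omega+\partial\partial_J\phi)^n=e^{h+b}\,\Omega^n\,,\qquad \Omega+\partial\partial_J\phi>0\,,
\end{equation}
in which $h\in C^\infty(M)$ is given and the unknowns are $\phi\in C^\infty(M)$ and $b\in\R$. They conjectured its solvability when the canonical bundle of $(M,I)$ is holomorphically trivial. The conjecture has since been studied, and is often stated, for all compact HKT manifolds (see e.g.\ \cite{AS17,DS,GV}).

The $C^0$ estimate for \eqref{QMA} holds in general \cite{AS17,Sroka}, and the difficulty lies in the second order estimate. This was obtained by Alesker \cite{A13} on flat hyperk\"ahler manifolds, by Dinew and Sroka \cite{DS} on hyperk\"ahler manifolds, and recently by Gentili and Vezzoni \cite{GVlchk} on locally conformally hyperk\"ahler (LCHK) manifolds. On some nilmanifolds the equation was solved for torus-invariant data \cite{GVnil}. Gentili, Trusiani and Vezzoni \cite{GTV} found continuous weak solutions on locally flat HKT manifolds with trivial canonical bundle. For the quaternionic version of Sz\'ekelyhidi's class of equations \cite{Sz}, a $C^{2,\alpha}$ estimate is due to Gentili and Zhang \cite{GZ} for flat hyperk\"ahler metrics and to Gentili and Vezzoni \cite{GV} for all hyperk\"ahler metrics. In this paper we weaken the hyperk\"ahler hypothesis of \cite{GV} considerably, and we prove that it cannot be dropped altogether.

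\medskip
We first fix the setting. Put $I_0=\mathrm{Id}$, $I_1=I$, $I_2=J$, $I_3=K$, so that the tangent spaces are left $\HH$-modules. A \emph{hyperhermitian form} is a real symmetric $2$-tensor invariant under $I,J,K$. Let $\nabla$ be the Obata connection, i.e.\ the torsion-free connection preserving $I,J,K$. For a tangent vector $X$ and a function $\phi$ set
\[
\Delta_X:=\sum_{a=0}^3\nabla^2_{I_aX,I_aX}\,,\qquad \Hs\phi:=\frac14\sum_{a=0}^3\nabla^2\phi(I_a\cdot,I_a\cdot)\,.
\]
Thus $\Hs\phi$ is the hyperhermitian form corresponding to $\frac{\sqrt{-1}}2(\partial\bar\partial\phi-J\partial\bar\partial\phi)$. Given a smooth hyperhermitian form $\chi$, let $g_\phi:=\chi+\Hs\phi$ and $A_\phi:=g^{-1}g_\phi$, and let $\lambda(A_\phi)\in\R^n$ be the quaternionic eigenvalues of $A_\phi$. As in \cite{GV}, we consider the equation
\begin{equation}\label{eq_main}
F(A_\phi):=f(\lambda(A_\phi))=h\,,
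\end{equation}
where $h$ is smooth and $f$ is a smooth symmetric function with the following properties.
\begin{enumerate}
\item[1.] Its domain $\Gamma\subsetneq\R^n$ is an open convex symmetric cone with vertex $0$ which contains the positive orthant $\Gamma_n$.
\item[2.] It is concave and its partial derivatives $f_i$ are positive.
\item[3.] $\sup_{\partial\Gamma}f<\inf_Mh$, the boundary values being taken as upper limits.
\item[4.] $\lim_{t\to\infty}f(t\lambda)=\sup_\Gamma f$ for all $\lambda\in\Gamma$.
\end{enumerate}
A function $\phi$ is \emph{admissible} if $\lambda(A_\phi)\in\Gamma$. Solutions are always understood to be smooth and admissible. Writing $\Gamma^\sigma=\{f>\sigma\}$, a function $\underline\phi$ is a \emph{$\mathcal C$-subsolution} if $(\lambda(A_{\underline\phi})+\Gamma_n)\cap\partial\Gamma^{h(x)}$ is bounded at each $x\in M$. In that case there are $\delta_0,R_0>0$ such that
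\begin{equation}\label{sub}
\bigl(\lambda(A_{\underline\phi})-2\delta_0\mathbf 1+\Gamma_n\bigr)\cap\partial\Gamma^{h(x)}\subseteq B_{R_0}(0)\qquad\text{for all }x\in M\,.
\end{equation}
The functions
\[
f^{(m)}(\lambda):=\log\bigl(\lambda_1\cdots\lambda_n\,(\lambda_1+\dots+\lambda_n)^m\bigr)\,,\qquad \lambda\in\Gamma_n\,,\quad m\geq0\,,
\]
will play a special role. Up to normalization, \eqref{QMA} is the case $f=f^{(0)}$, $\chi=g$, with datum $h+b$.

The relevant curvature of a hyperhermitian metric $k$ turns out to be
\[
\cB_k(X,V):=-(\Delta_Xk)(V,V)+\frac12\sum_{a=0}^3\bigl((\nabla_{I_aX}k)(V,V)\bigr)^2\,,\qquad k(V,V)=1\,.
\]
If $V$ is extended by radial parallel transport, this equals $-2\Delta_X|V|_k$. We call $(M,I,J,K)$ \emph{almost non-negative} if there is $C_0>0$ such that for each $\delta>0$ some hyperhermitian metric $k$ satisfies
\begin{equation}\label{ann}
|(\nabla_Xk)(V,V)|\leq C_0|X|\,,\qquad \cB_k(X,V)\geq-\delta|X|^2
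\end{equation}
for all $X$ and all $k$-unit $V$. Unlabelled norms are taken with respect to $g$, but the notion does not depend on $g$. It holds in particular if $\cB_k\geq0$ for one metric $k$.

\begin{teor}\label{main}
Let $(M^{4n},I,J,K,g)$ be a compact hyperhermitian manifold. Assume one of the following:
\begin{enumerate}
\item[(a)] $g$ is locally conformal to an HKT metric, and $\cB_k\geq0$ for some metric $k$ conformal to $g$;
\item[(b)] $(M,I,J,K,g)$ is homogeneous, or is a nilmanifold with a left-invariant hyperhermitian structure;
\item[(c)] $(M,I,J,K)$ is almost non-negative and $n=2$;
\item[(d)] $(M,I,J,K)$ is almost non-negative and $f=f^{(m)}$ for some $m\geq0$.
\end{enumerate}
If \eqref{eq_main} has a $\mathcal C$-subsolution $\underline\phi$, then every solution with $\sup_M\phi=0$ satisfies
\[
\|\phi\|_{C^{2,\alpha}}\leq C\,.
\]
Here $\alpha\in(0,1)$ and $C$ depend only on $(M,I,J,K,g)$, $f$, $\chi$, $\underline\phi$, $\delta_0$, $R_0$, a bound for $\|h\|_{C^2}$, and a compact subinterval of $(\sup_{\partial\Gamma}f,\sup_\Gamma f)$ containing $h(M)$.

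Condition {\rm(a)} holds whenever $g$ is LCHK or conformal to a strong HKT metric.
\end{teor}

An HKT metric is \emph{strong} if $\omega=g(I\cdot,\cdot)$ satisfies $\partial\bar\partial\omega=0$. The theorem of \cite{GV} is the case $\nabla g=0$ of (a). In (c) and (d) the metric $g$ is arbitrary. The next consequence contains the existence theorems for \eqref{QMA} in \cite{A13,DS,GVlchk}.

\begin{cor}\label{cor}
Let $(M,I,J,K)$ be a compact hypercomplex manifold which is almost non-negative or carries a metric as in {\rm(b)}. Then \eqref{QMA} is solvable for every hyperhermitian metric and every $h\in C^\infty(M)$. This applies to:
\begin{enumerate}
\item[(i)] manifolds admitting a strong HKT metric or an LCHK metric;
\item[(ii)] nilmanifolds with a left-invariant hypercomplex structure, and Joyce's homogeneous manifolds \cite{Joyce}, such as $\mathrm{SU}(3)$;
\item[(iii)] manifolds whose tangent bundle has a filtration by $\nabla$-parallel quaternionic subbundles with parallel hyperhermitian metrics on the successive quotients.
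\end{enumerate}
\end{cor}

Our second theorem concerns the diagonal Hopf manifolds
\[
M_w:=(\HH^n\setminus\{0\})\big/\bigl((q_1,\dots,q_n)\sim(2^{w_1}q_1,\dots,2^{w_n}q_n)\bigr)\,,\qquad 1=w_1\leq\dots\leq w_n\,,
\]
where $I,J,K$ act by left multiplication. They are locally flat and diffeomorphic to $S^1\times S^{4n-1}$. In Lemma \ref{psi} we construct an HKT metric $g_w$ on each of them.

\begin{teor}\label{hopf}
Let $l$ be the number of indices $j$ with $w_j=w_n$.
\begin{enumerate}
\item[(i)] If $w_n\leq2$, then $M_w$ is almost non-negative.
\item[(ii)] Let $f=f^{(m)}$, $\chi=g=g_w$ and $w_n>1+\frac{n+m}{l+m}$. Then there is $h\in C^\infty(M_w)$ such that $F(A_\phi)=h+b$ has no solution for any $b\in\R$, and the estimate of Theorem \ref{main} fails.
\end{enumerate}
In particular, for every $n\geq2$, equation \eqref{QMA} is not always solvable on the compact HKT manifold $(M_w,g_w)$ with $w=(1,4,\dots,4)$.
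\end{teor}

Since $1+\frac{n+m}{l+m}\to2$ as $m\to\infty$, the two theorems match. On $M_w$ the estimate holds for all the operators $f^{(m)}$ and all metrics \emph{if and only if} $w_n\leq2$. For $n=2$, the estimate of \cite{GV} holds on $M_w$ for all $f$ and all metrics \emph{if and only if} $w_2\leq2$.

Some questions remain open. The canonical bundle of $M_w$ is non-trivial, so Theorem \ref{hopf} does not contradict the conjecture as first stated in \cite{AV10}; we confirm that version only on the manifolds of Corollary \ref{cor}. For the single equation \eqref{QMA} we do not decide the range $2<w_n\leq1+n/l$. We also do not know whether the restriction $n=2$ is needed in (c).

\medskip
The paper is organized as follows. Section \ref{prel} contains two identities for the quaternionic Hessian and the known estimates that we use.

In section \ref{Laplacian} we bound the Laplacian linearly in terms of the gradient. The scheme is that of \cite{GV}, which goes back to \cite{CW,HMW,Sz}. The new difficulty is that $\nabla g\neq0$ produces third order terms which concavity does not control. We show that for HKT metrics they are compensated exactly. The coefficient $\frac12$ in $\cB_k$ is the counterpart of an inequality of Alesker for \eqref{QMA} (\cite[Proposition 3.1]{A13}, see also \cite{GVlchk}).

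Theorem \ref{main} and Corollary \ref{cor} are proved in section \ref{finale}, and Theorem \ref{hopf} in section \ref{Hopf}. There we use barriers shaped like Pogorelov's singular solutions \cite{Pog} and an iteration of De Giorgi type.

\section{Preliminaries}\label{prel}
Indices $a,b$ run from $0$ to $3$. We write $\nabla_XB(Y,Z)$ for $(\nabla_XB)(Y,Z)$, and similarly for second derivatives. Traces and determinants of hyperhermitian forms are sums and products of quaternionic eigenvalues, and $\Delta_g\phi:=\tr_g\Hs\phi$. A metric is HKT if and only if it is locally of the form $\Hs\psi$ \cite{AV06,BS}.

\begin{lem}\label{codazzi}
If $B=\Hs\phi$ for a smooth function $\phi$, or $B$ is an HKT metric, then
\begin{align}
\nabla_XB(Y,Y)&=\sum_a\nabla_{I_aY}B(I_aY,X)\,,\label{cod1}\\
\Delta_XB(Y,Y)&=\Delta_YB(X,X)\,.\label{cod2}
\end{align}
\end{lem}
\begin{proof}
The curvature endomorphisms $R(X,Y)$ of $\nabla$ commute with $I,J,K$. If $Z,W$ have type $(1,0)$ for $I$, the Bianchi identity shows that $R(Z,W)$ vanishes on $T^{0,1}$, and hence also on $T^{1,0}=JT^{0,1}$. The same applies to $J$ and $K$, so $R(I_aX,I_aY)=R(X,Y)$. In particular $R(Y,IY)+R(JY,KY)=0$. Together with its analogues for $J,K$, this says that on all tensors
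\begin{equation}\label{skew}
\sum_a\nabla^2_{I_aY,I_bI_aY}=0\qquad\text{for }b\neq0\,.
\end{equation}
The Bianchi identity for $X,Y,IY$ gives $R(X,Y)Y+R(X,IY)IY=IR(Y,IY)X$. Adding the same identity with $JY$ in place of $Y$, we get
\begin{equation}\label{ricci}
\sum_aR(X,I_aY)I_aY=0\,.
\end{equation}
It suffices to treat $B=\Hs\phi$. By \eqref{skew} and \eqref{ricci},
\[
4\sum_a\nabla_{I_aY}B(I_aY,X)=\sum_{a,b}(\nabla^2_{I_aY,I_bI_aY}d\phi)(I_bX)=(\Delta_Yd\phi)(X)=4\nabla_XB(Y,Y)\,.
\]
This is \eqref{cod1}. Differentiating it gives $\Delta_XB(Y,Y)=\sum_{a,b}\nabla^2_{I_bX,I_aY}B(I_aY,I_bX)$. By \eqref{ricci} the two derivatives in this sum can be exchanged, and \eqref{cod2} follows.
\end{proof}

The following results hold on every compact hyperhermitian manifold.

\begin{prop}[{\cite[Propositions 3, 6 and 7]{GV}}]\label{known}
Suppose that \eqref{eq_main} has a $\mathcal C$-subsolution, and let $\phi$ be a solution with $\sup_M\phi=0$. Then $\|\phi\|_{C^0}\leq C$. If moreover $\Delta_g\phi\leq C'(\|d\phi\|_{C^0}+1)$, then $\|\phi\|_{C^{2,\alpha}}\leq C''$. Here $C$ depends only on the data in Theorem \ref{main}, while $\alpha$ and $C''$ depend also on $C'$.
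\end{prop}

After approximating $\underline\phi$ by a smooth function, decreasing $\delta_0$ and changing $\chi$, we may assume $\underline\phi=0$. Let $\phi$ be a solution. At a given point choose a $g$-orthonormal quaternionic basis $e_1,\dots,e_n$ of eigenvectors of $A_\phi$ with $\lambda_1\geq\dots\geq\lambda_n$. Then $f_1\leq\dots\leq f_n$, and $|\lambda_i|\leq n\lambda_1$ because $\sum\lambda_i>0$ on $\Gamma$. For a $1$-form $\xi$, set
\begin{gather*}
L:=\sum_if_i\Delta_{e_i}\,,\qquad |\xi|_F^2:=\sum_{i,a}f_i\,\xi(I_ae_i)^2\,,\qquad N:=\|d\phi\|^2_{C^0}+1\,,\\
\cF:=\sum_if_i\,,\qquad \cG:=\sum_{i,a}f_i|\nabla_{I_ae_i}d\phi|^2\,,\qquad \cR:=\sqrt{\cF\cG}+\sqrt N\cF\,.
\end{gather*}
The operator $L$ is four times the linearization of \eqref{eq_main}, and $L\phi=4\sum_if_i(\lambda_i-\chi(e_i,e_i))$. By \cite[Proposition 6 and Lemma 9]{Sz} and \cite[Lemma 5]{GV}, there is $\kappa>0$ depending only on the data such that $\cF\geq\kappa$ and, at each point,
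\begin{equation}\label{dich}
\text{either}\quad -L\phi\geq4\kappa\cF\quad\text{or}\quad f_1\geq\kappa\cF\,.
\end{equation}
(Where $|\lambda|\leq R_0$ the second alternative holds by compactness.) Concavity gives $\sum f_i\lambda_i\leq h-f(\mathbf 1)+\cF$, and the definition of $\cG$ gives $\sum f_i\lambda_i^2\leq C(\cG+\cF)$. Hence
\begin{equation}\label{easy}
L\phi\leq C\cF\,,\qquad 1+\cF+\sum_if_i|\lambda_i|\leq C\cR\,.
\end{equation}
Differentiating \eqref{eq_main} yields $Xh=\sum_if_i\bigl(\nabla_Xg_\phi(e_i,e_i)-\lambda_i\nabla_Xg(e_i,e_i)\bigr)$. By the proof of Lemma \ref{codazzi} we have $(L\,d\phi)(X)=4\sum_if_i\nabla_X\Hs\phi(e_i,e_i)$, so $|L\,d\phi|\leq C\cR$. The Leibniz rule now gives
\begin{equation}\label{grad}
L|d\phi|^2\geq2\cG-C\sqrt N\cR\geq\cG-C_1N\cF\,,\qquad \bigl|d|d\phi|^2\bigr|_F\leq2\sqrt{N\cG}+C_1N\sqrt{\cF}\,,
\end{equation}
and, for every local vector field $Z$,
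\begin{equation}\label{field}
|L(Z\phi)|\leq C\|Z\|_{C^2}\cR\,.
\end{equation}

\section{Laplacian estimate}\label{Laplacian}
The goal of this section is the following.

\begin{prop}\label{C2}
Under any of the assumptions {\rm(a)--(d)} of Theorem \ref{main},
\[
\Delta_g\phi\leq C\bigl(\|d\phi\|_{C^0}+1\bigr)\,,
\]
where $C$ depends only on the data.
\end{prop}

We shall estimate the largest eigenvalue of a symmetric tensor $S$ with respect to an auxiliary metric. We take $S=g_\phi$ in cases (a), (c), (d). In case (b) we take the real Hessian $S=\nabla^2\phi$, as is done in almost complex geometry \cite{CTW}. The geometry enters only through the next lemma.

\begin{lem}\label{key}
There is $C_0>0$ such that for each $\delta>0$ there are a Riemannian metric $k$ and a constant $C$, independent of $\phi$, with the following property. Let $u$ be a smooth function with $uk-S\geq0$, and let $x_0$ be a point where $uk-S$ is degenerate and $u\geq1$. Then
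\begin{equation}\label{keyineq}
Lu\geq-\delta u\cF-2C_0\sqrt{\cF}\,|du|_F-\frac{|du|_F^2}{u}-C\cR\qquad\text{at }x_0\,.
\end{equation}
\end{lem}

\begin{proof}[Proof in cases {\rm(a), (c), (d)}]
Choose $k$ as in \eqref{ann}, conformal to $g$ in case (a). In this proof the constants $C$ and the $O$-terms may depend on $k$. Put $T:=uk-g_\phi$ and let $V$ be a $k$-unit vector in the kernel of $T$ at $x_0$. In case (a) we take $V$ proportional to $e_1$. Note that $C^{-1}u\leq\lambda_1\leq Cu$ at $x_0$, and that $g_\phi$ satisfies \eqref{cod1} and \eqref{cod2} up to bounded terms coming from $\chi$. Set
\[
V_a:=I_aV\,,\qquad\theta(X):=\nabla_Xk(V,V)\,,\qquad E_i:=\Delta_{e_i}T(V,V)\,.
\]
Along $\nabla$-geodesics from $x_0$ we identify tangent spaces by parallel transport. On the geodesic with velocity $X$, the function $T(V+tW,V+tW)$ has a minimum at $t=0$ for every $W$. Therefore
\begin{equation}\label{min}
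\nabla_XT(V,V)=0\,,\qquad \nabla^2_{X,X}T(V,V)+4\nabla_XT(V,W)+2T(W,W)\geq0\,.
\end{equation}
In particular $E_i\geq0$ and $\sum_b|\nabla_{I_be_i}T(V,\cdot)|^2\leq CuE_i$.

\smallskip
\emph{Step 1: the curvature term.} Define quaternions $q_i:=-\frac14\sum_b\theta(I_be_i)I_b$, and let $Y_a$ be the $\HH$-linear endomorphism of $T_{x_0}M$ with $Y_ae_i=\bar q_iV_a$ for all $i$. Let $\gamma_a$ be the geodesic with velocity $V_a$. Denote by $B_a(t)$ and $g_a(t)$ the pull-backs under $\mathrm{Id}+tY_a$ of the forms $g_\phi$ and $g$ at $\gamma_a(t)$. The eigenvalues of $B_a(t)$ with respect to $g_a(t)$ are those of $A_\phi$ at $\gamma_a(t)$. With primes denoting derivatives at $t=0$,
\[
B_a''(e_i,e_i)=\nabla^2_{V_a,V_a}g_\phi(e_i,e_i)+4\nabla_{V_a}g_\phi(V_a,q_ie_i)+2u|q_i|^2\,.
\]
Summing over $a$ and using Lemma \ref{codazzi},
\[
\sum_aB_a''(e_i,e_i)=\Delta_{e_i}g_\phi(V,V)+4\nabla_{q_ie_i}g_\phi(V,V)+8u|q_i|^2+O(1)\,.
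\]
By \eqref{min} and the definition of $E_i$, we have $\nabla_Xg_\phi(V,V)=du(X)+u\theta(X)$ and
\[
\Delta_{e_i}g_\phi(V,V)=\Delta_{e_i}u+2\sum_bdu(I_be_i)\theta(I_be_i)+u\Delta_{e_i}k(V,V)-E_i\,.
\]
Our choice of $q_i$ then gives
\[
\sum_aB_a''(e_i,e_i)=\Delta_{e_i}u+\sum_bdu(I_be_i)\theta(I_be_i)-u\,\cB_k(e_i,V)-E_i+O(1)\,.
\]
By \eqref{ann} we conclude that
\begin{equation}\label{upper}
\Sigma:=\sum_{i,a}f_iB_a''(e_i,e_i)\leq Lu+2C_0\sqrt{\cF}\,|du|_F+\delta u\cF-\sum_if_iE_i+C\cF\,.
\end{equation}

\emph{Step 2: a reduction.} Let $\Xi:=\sum_a|\nabla_{V_a}g_\phi|$. By \eqref{cod1} and \eqref{min},
\[
\Xi\leq C\sum_{i,b}|\nabla_{I_be_i}g_\phi(V,\cdot)|+C\leq C\Bigl(\sum_i\sqrt{uE_i}+|du|+u\Bigr)\,.
\]
We have $f_1|du|^2\leq|du|_F^2$ and $f_1u\leq Cf_1\lambda_1\leq C\cR$. Hence for every $C'$ there is $C$ such that
\[
C'f_1\Xi\leq f_1\sum_iE_i+\frac{|du|_F^2}u+C\cR\,.
\]
In view of \eqref{upper}, it remains to prove that
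\begin{equation}\label{lower}
\Sigma\geq-\sum_i(f_i-f_1)E_i-Cf_1\Xi-C\cR\,.
\end{equation}

\emph{Step 3: differentiating the equation.} For $1\leq p\leq n$ put
\[
\cW_p:=\HH e_p\oplus\dots\oplus\HH e_n\,,\qquad c_p:=f_p-f_{p-1}\geq0\,,\qquad\mu_p:=1+\sum_{i\geq p}|\lambda_i|\,,
\]
where $f_0:=0$. By \eqref{easy}, $\sum c_p\mu_p\leq C\cR$. For hyperhermitian forms restricted to $\cW_p$, write $\tr_p$ for the trace and $\langle\cdot,\cdot\rangle_p$ for the trace of the product, both with respect to $g$. Let $\tau_{pa}(t)$ be the trace of $B_a(t)|_{\cW_p}$ with respect to $g_a(t)|_{\cW_p}$. On $\cW_p$ we have $B_a(0)=O(\mu_p)$ and $B_a'=\nabla_{V_a}g_\phi+O(\mu_p)$, so
\begin{equation}\label{tau}
\begin{split}
\tau_{pa}'&=\tr_p\nabla_{V_a}g_\phi+O(\mu_p)\,,\\
\tau_{pa}''&=\tr_pB_a''-2\langle g_a',\nabla_{V_a}g_\phi\rangle_p+O(\mu_p)\,.
\end{split}
\end{equation}
By Ky Fan's principle, $\tau_{pa}(t)\geq\sum_{i\geq p}\lambda_i(\gamma_a(t))$, with equality at $t=0$. Concavity of $f$ gives
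\[
h(\gamma_a(t))-h(x_0)\leq\sum_if_i\bigl(\lambda_i(\gamma_a(t))-\lambda_i(x_0)\bigr)\leq\sum_pc_p\bigl(\tau_{pa}(t)-\tau_{pa}(0)\bigr)\,.
\]
It follows that $\sum_pc_p\tau_{pa}'=O(1)$ and $\sum_pc_p\tau_{pa}''\geq-C$. We insert \eqref{tau} and estimate the third order terms with $p=1$ by $Cf_1\Xi$. This yields
\begin{gather}
\Bigl|\sum_{p\geq2}c_p\tr_p\nabla_{V_a}g_\phi\Bigr|\leq Cf_1\Xi+C\cR\,,\label{first}\\
\Sigma\geq2\sum_{p\geq2}c_p\sum_a\langle g_a',\nabla_{V_a}g_\phi\rangle_p-Cf_1\Xi-C\cR\,.\label{second}
\end{gather}

\emph{Step 4: cases {\rm(c)} and {\rm(d)}.} If $n=2$, then $\cW_2$ is a quaternionic line, on which $g_a'$ is a bounded multiple of $g$. Thus \eqref{first} and \eqref{second} imply \eqref{lower}.

If $f=f^{(m)}$, then $f_i=\lambda_i^{-1}+c$ with $c:=m/\sum_j\lambda_j\leq f_1$, and
\[
h(\gamma_a(t))=\log\det B_a(t)-\log\det g_a(t)+m\log\tau_{1a}(t)\,.
\]
As $\log\det$ and $\log$ are concave, differentiating twice gives $\sum_i\lambda_i^{-1}B_a''(e_i,e_i)+c\,\tau_{1a}''\geq-C$. By \eqref{tau} we get $\Sigma\geq-Cf_1\Xi-C\cR$, which again implies \eqref{lower}.

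\smallskip
\emph{Step 5: case {\rm(a)}.} Near $x_0$ let $\hat g$ be an HKT metric conformal to $g$ and equal to $g$ at $x_0$. Using a finite cover of $M$, we may assume that its derivatives are uniformly bounded. For $p\geq2$ the image of $Y_a$ lies in $\HH e_1\perp\cW_p$. So on $\cW_p$ we have $g_a'=\nabla_{V_a}g$, which differs from $\nabla_{V_a}\hat g$ by a bounded multiple of $g$, the same for all $p$. By \eqref{first}, we may replace $g_a'$ with $\nabla_{V_a}\hat g$ in \eqref{second}.

Fix $p\geq2$, and let $Z_a$ be the self-adjoint $\HH$-linear endomorphism of $\cW_p$ which represents $\nabla_{V_a}\hat g$. The form $B:=\lambda_1(x_0)\hat g-g_\phi$ satisfies \eqref{cod1} up to bounded terms, because $\hat g$ satisfies it exactly. Hence
\[
\langle\nabla_{V_a}\hat g,\nabla_{V_a}B\rangle_p=\sum_{i\geq p}\sum_b\nabla_{I_be_i}B(I_bZ_ae_i,V_a)+O(1)\,.
\]
Indeed, the double sum is a real trace over $\cW_p$, so it can be computed in a quaternionic eigenbasis of $Z_a$, where the formula reduces to \eqref{cod1}. Now $T-B$ is the product of $\hat g$ and a function vanishing at $x_0$, and $\hat g(\cW_p,V_a)=0$. So $B$ may be replaced with $T$ on the right-hand side. Setting
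\[
z:=\sum_a\sum_{i\geq p}|Z_ae_i|^2\leq C\,,\qquad W_{ib}:=\sum_aI_a^{-1}I_bZ_ae_i\in\cW_p\,,
\]
we obtain
\begin{equation}\label{cancel1}
\sum_a\langle\nabla_{V_a}\hat g,\nabla_{V_a}g_\phi\rangle_p=\lambda_1z-\sum_{i\geq p}\sum_b\nabla_{I_be_i}T(V,W_{ib})+O(1)\,.
\end{equation}
Since $\sum_bI_b^{-1}qI_b=4\,\Re\,q$ for every quaternion $q$, we have $\sum_{i\geq p}\sum_b|W_{ib}|^2=4z$. Moreover $T\leq(\lambda_1+\mu_p)g$ on $\cW_p$. Thus \eqref{min} with $X=I_be_i$ and $W=-\frac12W_{ib}$ gives
\begin{equation}\label{cancel2}
2\sum_{i\geq p}\sum_b\nabla_{I_be_i}T(V,W_{ib})\leq\sum_{i\geq p}E_i+2(\lambda_1+\mu_p)z\,.
\end{equation}
When \eqref{cancel1} and \eqref{cancel2} are combined, the terms $\lambda_1z$ cancel:
\[
2\sum_a\langle\nabla_{V_a}\hat g,\nabla_{V_a}g_\phi\rangle_p\geq-\sum_{i\geq p}E_i-C\mu_p\,.
\]
Multiplying by $c_p$ and summing over $p\geq2$, we deduce \eqref{lower} from \eqref{second}.
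\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
We claim that $k$ can be chosen so that every $k$-unit vector $V\in T_{x_0}M$ extends to a local vector field $X$, bounded in $C^3$ independently of $x_0$ and $V$, whose flow preserves $(I,J,K,g)$ and for which $v:=k(X,X)$ satisfies
\begin{equation}\label{v}
|dv|\leq1\,,\qquad\nabla^2v\leq\tfrac\delta4\,g\qquad\text{at }x_0\,.
\end{equation}
In the homogeneous case the automorphism group is compact. Fix an invariant inner product on its Lie algebra $\mathfrak g$, and let $k$ be the quotient metric under the maps $\mathfrak g\to T_xM$. Then $V$ is the value of a fundamental field of norm one in $\mathfrak g$. For this field $v$ is maximal at $x_0$, and \eqref{v} holds.

On a nilmanifold with Lie algebra $\mathfrak g$, split the lower central series as $\mathfrak g=\bigoplus\mathfrak m_j$, so that $[\mathfrak g,\mathfrak m_j]\subseteq\bigoplus_{i>j}\mathfrak m_i$. Take the left-invariant metric $k=\bigoplus\epsilon^{2j}g|_{\mathfrak m_j}$. The $k$-operator norm of $\mathrm{ad}_Y$ is at most $C\epsilon|Y|$, with $C$ independent of $\epsilon\in(0,1)$. Lift $x_0$ to a fixed compact fundamental domain and let $X$ be the right-invariant extension of $V$. Then $v(x_0\exp Y)=|e^{-\mathrm{ad}_Y}\xi|_k^2$ for a $k$-unit vector $\xi\in\mathfrak g$, so \eqref{v} holds for small $\epsilon$. This proves the claim.

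Now take $V$ in the kernel of $uk-S$, and let $\Phi_t$ be the flow of $X$. We have
\[
F\bigl(g^{-1}(\Phi_t^*\chi+\Hs(\phi\circ\Phi_t))\bigr)=h\circ\Phi_t\,.
\]
Differentiating twice in $t$ and using concavity gives $L(XX\phi)\geq-C\cF$. As $S(X,X)=XX\phi-(\nabla_XX)\phi$, inequality \eqref{field} yields $L(S(X,X))\geq-C\cR$. Finally $uv-S(X,X)$ has a minimum at $x_0$, so $L(uv)\geq-C\cR$ there. By \eqref{v} this implies \eqref{keyineq} with $C_0=1$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{C2}$]
Let $D$ be the bound for $\|\phi\|_{C^0}$ given by Proposition \ref{known}, and set
\[
A:=6+C_0^2/\kappa\,,\qquad\zeta:=e^{-A(\phi+D)}\,,\qquad\zeta_0:=e^{-2AD}\,,
\]
so that $\zeta_0\leq\zeta\leq1$. Apply Lemma \ref{key} with $\delta=\kappa\zeta_0/2$, and let $\Lambda$ be the largest eigenvalue of $S$ with respect to $k$. For a constant $\eta\in(0,\frac1{96}]$ to be chosen, consider
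\[
Q:=\Lambda e^{P}\,,\qquad P:=\frac\eta N|d\phi|^2+\frac\zeta A\,.
\]
Let $x_0$ be a maximum point of $Q$. Since $0\leq P\leq2$, it is enough to prove that $\Lambda(x_0)\leq C\sqrt N$, and we may assume $\Lambda(x_0)\geq1$. The smooth function $u:=Q(x_0)e^{-P}$ satisfies $u\geq\Lambda$, with equality at $x_0$. So \eqref{keyineq} gives, at $x_0$,
\[
0\geq LP-\delta\cF-2C_0\sqrt{\cF}\,|dP|_F-2|dP|_F^2-C\cR/\Lambda\,.
\]
By \eqref{grad},
\begin{align*}
LP&\geq\frac\eta N\cG-C_1\eta\cF-\zeta L\phi+A\zeta|d\phi|_F^2\,,\\
|dP|_F&\leq2\eta\sqrt{\cG/N}+C_1\eta\sqrt{\cF}+\zeta|d\phi|_F\,.
\end{align*}
The second line, Young's inequality and the choice of $A$ imply
\[
2C_0\sqrt{\cF}\,|dP|_F+2|dP|_F^2\leq\Bigl(\frac14+24\eta\Bigr)\frac\eta N\cG+(C_2\eta+\kappa\zeta)\cF+A\zeta|d\phi|_F^2\,,
\]
where $C_2$ depends only on $C_0$ and $C_1$. Fix $\eta$ so that $(C_1+C_2)\eta\leq\kappa\zeta_0/2$. Then
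\[
0\geq\frac\eta{2N}\cG-\zeta L\phi-2\kappa\zeta\cF-C\cR/\Lambda\,.
\]
If $\Lambda\geq C_3\sqrt N$ with $C_3$ large, as we may assume, then $C\cR/\Lambda\leq\frac\eta{4N}\cG+\kappa\zeta_0\cF$. Therefore
\[
0\geq\frac\eta{4N}\cG-\zeta L\phi-3\kappa\zeta\cF\,.
\]
This excludes the first alternative in \eqref{dich}, and by \eqref{easy} it gives $\cG\leq CN\cF$. The second alternative gives $\cG\geq\kappa\cF|\nabla^2\phi|^2$. Hence $|\nabla^2\phi|\leq C\sqrt N$ at $x_0$, and so $\Lambda(x_0)\leq C\sqrt N$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{finale}

\begin{lem}\label{strong}
A strong HKT metric $k$ satisfies $\Delta_Xk=0$ for all $X$. In particular $\cB_k\geq0$.
\end{lem}
\begin{proof}
Since $\nabla$ is torsion-free and preserves $I$, the equation $\partial\bar\partial\omega=0$ gives
\begin{equation}\label{ddbar}
\nabla^2_{Z,\bar Z}k(W,\bar W)+\nabla^2_{W,\bar W}k(Z,\bar Z)-\nabla^2_{Z,\bar W}k(W,\bar Z)-\nabla^2_{W,\bar Z}k(Z,\bar W)=0
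\end{equation}
for all $Z,W$ of type $(1,0)$. We sum over $Z\in\{X-\sqrt{-1}IX,\ JX-\sqrt{-1}KX\}$ and over the two vectors $W$ obtained in the same way from a real vector $Y$. By \eqref{skew}, $\sum_Z\nabla^2_{Z,\bar Z}=\Delta_X$, so the first term contributes $4\Delta_Xk(Y,Y)$. By \eqref{cod1},
\[
\sum_W\nabla_{\bar W}k(W,\bar Z)=2\sum_a\nabla_{I_aY}k(I_aY,\bar Z)=2\nabla_{\bar Z}k(Y,Y)\,,
\]
so the third term contributes $-2\Delta_Xk(Y,Y)$. The other two are obtained by exchanging $X$ and $Y$. By \eqref{cod2}, the sum of \eqref{ddbar} is $4\Delta_Xk(Y,Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The estimate follows from Propositions \ref{known} and \ref{C2}. By Lemma \ref{strong}, condition (a) holds for metrics conformal to a strong HKT metric, hyperk\"ahler metrics included. Any other compact LCHK metric is conformal to a metric $k$ which is locally $r^{-2}g_C$, where $g_C$ is a hyperk\"ahler cone metric with radius function $r$ (\cite[Theorem 11.6]{Ver}, see also \cite[Section 2]{GVlchk}). Here $\nabla g_C=0$ and $\nabla^2r^2=2g_C$, whence
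\begin{equation}\label{cone}
\Delta_Xr^{-2}=-8r^{-4}\Bigl(g_C(X,X)-\sum_adr(I_aX)^2\Bigr)\leq0\,.
\end{equation}
Thus $\Delta_Xk\leq0$ and $\cB_k\geq0$.
\end{proof}

\begin{lem}\label{cont}
Let $f=f^{(m)}$ and $\chi>0$. There is at most one pair $(\phi,b)$ with $F(A_\phi)=h+b$ and $\sup_M\phi=0$. If the estimate of Theorem \ref{main} holds, such a pair exists for every $h\in C^\infty(M)$.
\end{lem}
\begin{proof}
Given two solutions, evaluating at the extrema of their difference shows that the constants agree. The strong maximum principle then shows that the functions agree.

For existence, consider $F(A_{\phi_t})=th+(1-t)F(A_0)+b_t$ for $t\in[0,1]$, which is solved by $(0,0)$ at $t=0$. The operator $L$ has index zero, its kernel consists of the constants, and its image contains no non-zero constant. So the set of $t$ for which a solution exists is open. The maximum principle gives $|b_t|\leq\|h-F(A_0)\|_{C^0}$. Since $f\to\infty$ when any one variable increases to infinity, $0$ is a $\mathcal C$-subsolution with uniform constants in \eqref{sub}. The estimate and Schauder theory show that the set is closed.
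\end{proof}

In cases (a)--(c) the same proof solves the quaternionic Hessian equations and the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions, provided that $0$ is admissible.

\begin{proof}[Proof of Corollary $\ref{cor}$]
For $f=f^{(0)}$, changing $g$ while keeping $\chi$ fixed only changes the datum $h$. So we may choose $g$ freely, and the first assertion follows from Theorem \ref{main} and Lemma \ref{cont}. The manifolds in (i) carry a metric with $\cB_k\geq0$, and those in (ii) carry a metric as in (b).

In case (iii), split the filtration by quaternionic subbundles as $TM=\bigoplus\mathcal V_j$, with each $\bigoplus_{i\geq j}\mathcal V_i$ parallel. Then $\nabla=\nabla^0+\Theta$, where $\nabla^0$ preserves each $\mathcal V_j$ together with a hyperhermitian metric $k_j$ on it, and $\Theta_X\mathcal V_j\subseteq\bigoplus_{i>j}\mathcal V_i$. Let $k=\bigoplus\epsilon^{2j}k_j$. The endomorphisms $\Theta_X$ and their $\nabla^0$-derivatives have $k$-operator norm $O(\epsilon)$. Hence $|\nabla_Xk|_k\leq C\epsilon|X|$ and $|\nabla^2_{X,X}k|_k\leq C\epsilon|X|^2$, and \eqref{ann} holds for small $\epsilon$.
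\end{proof}

\section{Hopf manifolds and proof of Theorem \ref{hopf}}\label{Hopf}
On $\HH^n\setminus\{0\}$ the Obata connection is the Euclidean one, and in this section norms are Euclidean. A function $v$ is \emph{plurisubharmonic} if $\Hs v\geq0$. We identify functions and tensors on $M_w$ with their lifts. Define $\psi\in C^\infty(\HH^n\setminus\{0\})$ implicitly by
\begin{equation}\label{defpsi}
\sum_j|q_j|^2e^{-2w_j\psi}=1\,.
\end{equation}
The dilation $q_j\mapsto t^{w_j}q_j$ adds $\log t$ to $\psi$. Hence $g_w:=\Hs\psi$ descends to $M_w$.

\begin{lem}\label{psi}
The form $g_w$ is an HKT metric, and $\Delta_X\psi\geq2\sum_ad\psi(I_aX)^2$ for all $X$.
\end{lem}
\begin{proof}
By dilation we may work at a point where $\psi=0$, i.e.\ $|q|=1$. Multiplying $X$ by a unit quaternion, we may assume that $d\psi(I_aX)=0$ for $a\neq0$. Put $\theta=d\psi(X)$, $\sigma=\sum w_j|q_j|^2\geq1$ and $wq=(w_1q_1,\dots,w_nq_n)$. Applying $X$ and $\Delta_X$ to \eqref{defpsi} gives $\sigma\theta=\langle q,X\rangle$ and
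\[
\sigma\Delta_X\psi=4|X|^2-4\theta\langle wq,X\rangle+2\theta^2|wq|^2=2|X|^2+2|X-\theta\,wq|^2\,.
\]
This is positive for $X\neq0$, and it is at least $2\sigma^2\theta^2\geq2\sigma\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{hopf}${\rm(i)}]
The metric $k=\sum_je^{-2w_j\psi}|dq_j|^2$ descends to $M_w$. If $V$ is a $k$-unit vector, the numbers $p_j=e^{-2w_j\psi}|V_j|^2$ have sum one. Put $\bar w=\sum p_jw_j$ and $\theta^2=\sum_ad\psi(I_aX)^2$. For $1\leq w_j\leq2$ we have $w_j^2\leq3w_j-2$. By Lemma \ref{psi},
\[
\cB_k(X,V)=2\bar w\,\Delta_X\psi-4\theta^2\sum_jp_jw_j^2+2\theta^2\bar w^2\geq2\theta^2(\bar w-2)^2\geq0\,.\qedhere
\]
\end{proof}

For part (ii) we take a right-hand side which is very small on a large region. We show that a solution would then have to grow faster than quadratically away from the Hopf surface $M':=\{q_2=\dots=q_n=0\}$.

\begin{proof}[Proof of Theorem $\ref{hopf}${\rm(ii)}]
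Write $\cM(B)=\det(g^{-1}B)\,(\tr_gB)^m$ for a hyperhermitian form $B>0$. This function is increasing and homogeneous of degree $n+m$. The hypothesis forces $w_n>2$ and $l<n$. It allows us to fix $\beta$ with
\[
0<\beta<\beta_*:=\frac{l+m}{n+m}<1\,,\qquad d:=\frac{2w_n\beta}{1+\beta}>2\,.
\]
Let $x=q_1$ and $y=(q_{n-l+1},\dots,q_n)$. On $\{x\neq0\}\subset M_w$ we have the functions
\[
s:=\frac{|y|}{|x|^{w_n}}\,,\qquad t_i:=\frac{|q_i|}{|x|^{w_i}}\quad(1<i\leq n-l)\,,\qquad\vartheta:=\arccos\frac{\Re\,x}{|x|}\,.
\]
(There are no $t_i$ if $l=n-1$.) Fix $\nu_0\in(1,d-1)$, and set
\[
\nu_j:=d-1-2^{-j}(d-1-\nu_0)\,,\qquad D_j:=\{\vartheta\leq\pi/\nu_j\}\subset M'\qquad(j\geq0)\,.
\]
The $D_j$ are nested compact domains with non-empty smooth boundary. We say that a point lies \emph{over} $D_j$ if $x\neq0$ and $\vartheta\leq\pi/\nu_j$.

The function $e^{-\psi}\Re\,x$ maps $M_w$ onto $[-1,1]$, and over $D_0$ it is at least $\min\{0,\cos(\pi/\nu_0)\}>-1$. Composing it with a cut-off function, we obtain a smooth $\rho\colon M_w\to[0,1]$ which vanishes over $D_0$ and equals $1$ on some ball $\mathcal O$. We claim that $h=\log(\rho+\epsilon)$ has the required property for all small $\epsilon\in(0,1)$. Suppose on the contrary that
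\begin{equation}\label{eps}
\cM(g+\Hs\phi)=e^b(\rho+\epsilon)\,,\qquad g+\Hs\phi>0\,,\qquad\sup\phi=0\,.
\end{equation}
Put $U:=\psi+\phi$, so that $\Hs U=g_\phi>0$. Below, all constants are independent of $\epsilon$ and $j$.

\smallskip
\emph{Step 1: uniform bounds and symmetry.} By solving a linear Dirichlet problem on $M_w\setminus\mathcal O$ and extending the solution, we find a fixed $v\in C^\infty(M_w)$ with $\tr_gg_v=-1$ outside $\mathcal O$. At a maximum point of $\phi-v$ we have $0<g_\phi\leq g_v$. So this point lies in $\mathcal O$, and $e^b\leq\cM(g_v)\leq C$ there. By the inequality of arithmetic and geometric means, $\det A_\phi\leq C$ on $M_w$. On a compact HKT manifold, the oscillation of a smooth function $\phi$ with $g+\Hs\phi>0$ is bounded in terms of the manifold and of an upper bound for $\det A_\phi$ (\cite[Theorem 1.1.13]{AS17}, see also \cite{Sroka}). Thus
\begin{equation}\label{C0}
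e^b\leq C\,,\qquad -C\leq\phi\leq0\,.
\end{equation}
Right multiplication of any one of $q_2,\dots,q_n$ by a unit quaternion preserves $I,J,K,\psi$ and $\rho$. By the uniqueness in Lemma \ref{cont}, it preserves $U$. So $U$ is radial and subharmonic in each of these variables, and therefore
\begin{equation}\label{mono}
U(x,q_2,\dots,q_n)\geq U(x,0,\dots,0)\qquad\text{for }x\neq0\,.
\end{equation}

\emph{Step 2: harmonic replacements.} Let $\Delta$ be the Euclidean Laplacian in $x$. The operator $|x|^2\Delta$ descends to $M'$. Let $\eta_j$ solve $|x|^2\Delta\eta_j=-2$ in $D_j$ with $\eta_j=\phi$ on $\partial D_j$, and let $\eta_*$ solve the same equation in $D_0$ with zero boundary values. Note that $\eta_*$ does not depend on $\epsilon$. The functions
\[
\ell_j:=\log|x|+\eta_j\,,\qquad\ell_*:=\log|x|+\eta_*
\]
depend only on $x$ and are harmonic, so $\Hs\ell_j=\Hs\ell_*=0$. The difference of any two of $U,\psi,\ell_j,\ell_*$ descends to the quotient. On $M'$ we have $\psi=\log|x|$, so $U-\ell_j$ is subharmonic on $D_j$ and vanishes on $\partial D_j$. The maximum principle and $\phi\leq0$ give
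\begin{equation}\label{ell}
U(x,0,\dots,0)\leq\ell_{j}\leq\ell_{j-1}\leq\dots\leq\ell_0\leq\ell_*\qquad\text{on }D_{j}\,.
\end{equation}
By \eqref{defpsi}, $\psi-\log|x|$ is at least $w_n^{-1}\log s$ and at least $w_i^{-1}\log t_i$. In view of \eqref{C0}, we can fix $s_0\geq1$, independent of $\epsilon$, such that over $D_0$
\begin{equation}\label{start}
U\geq\ell_*+1\qquad\text{wherever }s=s_0\text{ or some }t_i=s_0\,.
\end{equation}
For a decreasing sequence $s_j>0$ to be chosen in Step 5, let $\cK_j\subset M_w$ be the compact set of points over $D_j$ with $s\leq s_j$ and all $t_i\leq s_0$.

\smallskip
\emph{Step 3: barriers.} The function
\[
\omega_j:=\frac{\sin\nu_j\vartheta}{\nu_j\sin\vartheta}
\]
is smooth on $D_j$ and vanishes on $\partial D_j$. On $[0,\pi]$ the function $\frac{\sin t}t$ is decreasing and at least $1-t/\pi$. So $1-\nu_j\vartheta/\pi\leq\omega_j\leq1$ on $D_j$, and there is $c\in(0,\frac12)$ with
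\begin{equation}\label{omega}
\omega_j^{1+\beta}\geq(1-\nu_j/\nu_{j+1})^2\geq2c\,4^{-j}\qquad\text{on }D_{j+1}\,.
\end{equation}
We have $\Delta_{S^3}\omega_j=(1-\nu_j^2)\omega_j$. Hence $\xi_j:=|x|^{-d}\omega_j$ satisfies
\[
\Delta\xi_j=\bigl((d-1)^2-\nu_j^2\bigr)|x|^{-2}\xi_j\geq0\,.
\]
Our first barrier is
\[
v_j:=s^{2\beta}\omega_j^{1+\beta}=\xi_j^{1+\beta}\,\bigl(|y|^{-2}\bigr)^{-\beta}\,.
\]
The function $(\xi,p)\mapsto\xi^{1+\beta}p^{-\beta}$ is convex on $(0,\infty)^2$, increasing in $\xi$ and decreasing in $p$. Both $\xi_j$ and $-|y|^{-2}$ are plurisubharmonic, the latter by \eqref{cone} on $\HH^l\setminus\{0\}$. Therefore $\Hs v_j\geq0$ at the points over the interior of $D_j$ where $y\neq0$.

Our second barrier is
\[
z_j:=s^2/s_j^2+\psi-\ell_*-C_1\,,\qquad C_1:=1+\max_{\cK_0}|\psi-\ell_*|\,,
\]
which satisfies $-2C_1\leq z_j\leq0$ on $\cK_j$. For a vector $X$ put $\alpha_1=|dy(X)|$ and $\alpha_2=|y|\,|dx(X)|/|x|$. The Leibniz rule and the Cauchy-Schwarz inequality give
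\[
|x|^{2w_n}\Delta_X(s^2)\geq8\alpha_1^2-8w_n\alpha_1\alpha_2+4w_n(w_n-1)\alpha_2^2\geq4\,\frac{w_n-2}{w_n-1}\,\alpha_1^2\,.
\]
So on $\cK_j$ all the eigenvalues of $\Hs z_j=g+s_j^{-2}\Hs(s^2)$ are at least $1$, and $l$ of them are at least $C^{-1}s_j^{-2}$. It follows that $\cM(\Hs z_j)\geq C^{-1}s_j^{-2(l+m)}$. By \eqref{eps} and \eqref{C0}, there is $C_2$ such that
\begin{equation}\label{strict}
\cM(\epsilon_j\Hs z_j)>e^b\epsilon=\cM(\Hs U)\quad\text{on }\cK_j\,,\qquad\text{where }\epsilon_j:=C_2\,\epsilon^{1/(n+m)}s_j^{2\beta_*}\,.
\end{equation}

\emph{Step 4: comparison.} We claim that if $0<\mu\leq1$ and $U\geq\ell_j+\mu$ on $\cK_j\cap\{s=s_j\}$, then
\begin{equation}\label{comp}
\Phi:=U-\ell_j-\mu s_j^{-2\beta}v_j-\epsilon_jz_j\geq0\qquad\text{on }\cK_j\,.
\end{equation}
On $\cK_j$ we have $s_j^{-2\beta}v_j\leq1$ and $z_j\leq0$. Thus $\Phi\geq0$ where $s=s_j$ by assumption, and where some $t_i=s_0$ by \eqref{ell} and \eqref{start}. Over $\partial D_j$ we have $v_j=0$, and $U\geq\ell_j$ by \eqref{mono}. So $\Phi\geq0$ on $\partial\cK_j$.

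Suppose that $\Phi$ has an interior minimum. It cannot occur where $y=0$. Indeed, as a function of $y$ alone, $\Phi$ is a smooth even function minus a positive multiple of $|y|^{2\beta}$, and $\beta<1$. At a minimum with $y\neq0$ we would have $\Hs U\geq\epsilon_j\Hs z_j$, contradicting \eqref{strict}. This proves \eqref{comp}.

\smallskip
\emph{Step 5: iteration.} Put $\gamma:=\beta_*/(\beta_*-\beta)$ and $\Theta:=4^\gamma$. Define $r_j\in(0,1)$, $s_j$ and $\mu_j$ by
\[
r_j^{2(\beta_*-\beta)}=c\,4^{-j}\Theta^{-1}\,,\qquad s_{j+1}=r_js_j\,,\qquad\mu_j=\Theta^j(s_j/s_0)^{2\beta_*}\,.
\]
Then $s_j\to0$, $\mu_0=1$ and
\[
\mu_{j+1}=c\,4^{-j}r_j^{2\beta}\mu_j=\Theta\,(c/\Theta)^\gamma\,(s_j/s_0)^{2\beta_*}\,.
\]
The first expression shows that $\mu_j\leq1$ for all $j$. The second shows that $\epsilon_j/\mu_{j+1}$ is a constant multiple of $\epsilon^{1/(n+m)}$, independent of $j$. So, if $\epsilon$ is small enough, $2C_1\epsilon_j\leq\mu_{j+1}$ for all $j$. We show by induction that then
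\begin{equation}\label{ind}
U\geq\ell_j+\mu_j\qquad\text{on }\cK_j\cap\{s=s_j\}\,.
\end{equation}
For $j=0$ this follows from \eqref{ell} and \eqref{start}. If it holds for $j$, then \eqref{comp}, \eqref{omega} and \eqref{ell} give, on $\cK_{j+1}\cap\{s=s_{j+1}\}$,
\[
U\geq\ell_j+2c\,4^{-j}r_j^{2\beta}\mu_j-2C_1\epsilon_j\geq\ell_{j+1}+\mu_{j+1}\,.
\]

Now evaluate \eqref{ind} at a point $(1,0,\dots,0,y)$ with $|y|=s_j$. By \eqref{ell},
\[
U(1,0,\dots,0,y)-U(1,0,\dots,0)\geq\mu_j\geq(|y|/s_0)^{2\beta_*}\,.
\]
The left-hand side is $O(|y|^2)$, because $U$ is smooth and even in $y$. As $\beta_*<1$, we reach a contradiction for $j\to\infty$. Thus \eqref{eps} has no solution for small $\epsilon$, and by Lemma \ref{cont} the estimate of Theorem \ref{main} fails.

Finally, for $m=0$ and $w=(1,4,\dots,4)$ we have $1+\frac nl=1+\frac n{n-1}\leq3<w_n$. This gives the last assertion of the theorem.
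\end{proof}

\begin{thebibliography}{99}

\bibitem{A13} S. Alesker, \emph{Solvability of the quaternionic Monge-Amp\`ere equation on compact manifolds with a flat hyperK\"ahler metric}, Adv. Math. \textbf{241} (2013), 192--219.

\bibitem{AS17} S. Alesker, E. Shelukhin, \emph{A uniform estimate for general quaternionic Calabi problem (with appendix by Daniel Barlet)}, Adv. Math. \textbf{316} (2017), 1--52.

\bibitem{AV06} S. Alesker, M. Verbitsky, \emph{Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. \textbf{16} (2006), 375--399.

\bibitem{AV10} S. Alesker, M. Verbitsky, \emph{Quaternionic Monge-Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J. Math. \textbf{176} (2010), 109--138.

\bibitem{BS} B. Banos, A. Swann, \emph{Potentials for hyper-K\"ahler metrics with torsion}, Classical Quantum Gravity \textbf{21} (2004), 3127--3135.

\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

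\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, \emph{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. \textbf{21} (2019), 1949--1984.

\bibitem{DS} S. Dinew, M. Sroka, \emph{On the Alesker-Verbitsky conjecture on hyperK\"ahler manifolds}, Geom. Funct. Anal. \textbf{33} (2023), 875--911.

\bibitem{GTV} G. Gentili, A. Trusiani, L. Vezzoni, \emph{Continuous solutions to the quaternionic Monge-Amp\`ere equation on locally flat HKT manifolds}, arXiv:2609.21528.

\bibitem{GVnil} G. Gentili, L. Vezzoni, \emph{The quaternionic Calabi conjecture on abelian hypercomplex nilmanifolds viewed as tori fibrations}, arXiv:2006.05773.

\bibitem{GV} G. Gentili, L. Vezzoni, \emph{Fully non-linear elliptic equations on compact hyperk\"ahler manifolds}, arXiv:2409.00420.

\bibitem{GVlchk} G. Gentili, L. Vezzoni, \emph{HKT geometry on locally conformally hyperk\"ahler manifolds}, arXiv:2610.07897.

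\bibitem{GZ} G. Gentili, J. Zhang, \emph{Fully non-linear elliptic equations on compact manifolds with a flat hyperk\"ahler metric}, arXiv:2112.12934.

\bibitem{HMW} Z. Hou, X.-N. Ma, D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. \textbf{17} (2010), 547--561.

\bibitem{Joyce} D. Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. \textbf{35} (1992), 743--761.

\bibitem{Pog} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, V. H. Winston \& Sons, Washington, 1978.

\bibitem{Sroka} M. Sroka, \emph{The $C^0$ estimate for the quaternionic Calabi conjecture}, Adv. Math. \textbf{370} (2020), 107237.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018), 337--378.

\bibitem{Ver} M. Verbitsky, \emph{Vanishing theorems for locally conformal hyperk\"ahler manifolds}, Proc. Steklov Inst. Math. \textbf{246} (2004), 54--78.

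\end{thebibliography}

\end{document}
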